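\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Quantum Indifferentiability of the SHA-2 Modes]
{Quantum Indifferentiability and Matching Attacks for the SHA-2 Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 81P94; Secondary 94A60, 68Q12.}
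\keywords{Merkle--Damg\aa rd construction; Davies--Meyer function; ideal cipher; quantum indifferentiability; compressed oracle.}

\begin{abstract}
We prove that the prefix-free and the truncated Merkle--Damg\aa rd constructions with Davies--Meyer compression, which are the modes of the SHA-2 family, are quantum indifferentiable from a random oracle in the ideal cipher model. For chaining values of $n$ bits and digests of $r$ bits, we obtain $n/3$ bits of security on a prefix-free set of messages, and $\min\{(n-r)/2,\,n/3-r/6\}$ bits on an arbitrary set of messages. We give attacks which show that both exponents are exact.
\end{abstract}

\maketitle

\section{Introduction}
The hash functions of the SHA-2 family~\cite{FIPS} are built from a block cipher $E$ by iterating the Davies--Meyer function
\begin{align}\label{dm}
(h,m)\mapsto h+E_m(h)
\end{align}
in the manner of Merkle and Damg\aa rd, and retaining $r$ of the $n$ bits of the last chaining value. The accepted justification for treating such a function as a random oracle is indifferentiability, in the sense of Maurer, Renner and Holenstein~\cite{MRH}. Coron, Dodis, Malinaud and Puniya~\cite{CDMP} proved that, for an ideal cipher $E$ and a classical adversary, the construction is indifferentiable if the messages are prefix-free or if enough bits are discarded. For an ideal compression function, Chang and Nandi~\cite{CN} sharpened the second result by counting multicollisions of digests.

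Zhandry~\cite{Zh19} introduced compressed oracles and used them to prove that the prefix-free Merkle--Damg\aa rd construction remains indifferentiable under quantum queries, provided that the compression function is a random function. This does not cover~\eqref{dm}, which is far from random: one inverse query produces the fixed point $E_m^{-1}(0)$. The quantum indifferentiability of the sponge, which is the mode of SHA-3, was proved by Alagic, Carolan, Majenz and Tokat~\cite{ACMT}; see also~\cite{SD}. For constructions based on~\eqref{dm}, Hosoyamada and Yasuda~\cite{HY} proved quantum one-wayness. Carolan~\cite{Ca} defined a compressed permutation oracle, and Carolan and Majenz~\cite{CM} used it to obtain tight preimage and collision bounds for~\eqref{dm}. As far as we know, it has remained open whether the block cipher constructions of~\cite{CDMP} are quantum indifferentiable with any superpolynomial bound.

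We answer this question for the prefix-free and the truncated constructions, and determine the security exponent of each. A quantum distinguisher whose queries comprise $\sigma$ blocks has advantage
\begin{align}\label{bounds}
O\Big(\sqrt{\sigma^3/2^n}\Big)&&\text{and}&&O\Big(\sqrt{n\sigma^2/2^{n-r}+\sigma^3/2^{n-r/2}}\Big)
\end{align}
respectively. The last term in~\eqref{bounds} dominates when $r<n/2$. It corresponds to an attack which first collects many messages with one digest, and then searches for the discarded bits of any one of them.

In~\S\ref{s-2} we fix the model and recall the theorem of Carolan and Majenz. In~\S\ref{s-3} we separate a compressed database into a tree, indexed by prefixes of messages, and a set of loose entries, and we bound the multicollisions in the tree. In~\S\ref{s-4} we define a simulator which stores chaining values under these prefixes, and prove~\eqref{bounds}. In~\S\ref{s-5} we give the matching attacks and list the exponents for the members of the SHA-2 family.

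\section{The Hash Modes and the Compressed Cipher}\label{s-2}
Let $Z$ be an abelian group of order $N$, fix $h_0\in Z$, and let $K$ be a finite set of \emph{blocks}. An ideal cipher is a family $E=(E_m:m\in K)$ of independent uniformly random permutations of $Z$. Writing $o$ for the empty word, define chaining values by
\begin{align*}
h_o=h_0&&\text{and}&&h_{pm}=h_p+E_m(h_p),&&\text{for a word $p$ and $m\in K$.}
\end{align*}
A \emph{truncation} is a map $\tau$ from $Z$ onto a finite abelian group $A$ whose fibres have equal size, and for which each of the sets
\begin{align}\label{carry}
\{\tau(z-h)\,|\,\text{$\tau(h)=\tau(x)$ and $\tau(z)=\tau(x+y)$ for some $x\in Z$}\},&&\text{for $y\in Z$,}
\end{align}
has at most three elements. Let $\cM$ be a finite set of non-empty words, called \emph{messages}. The hash of $M\in\cM$ is $\tau(h_M)$.

\begin{example}
Every surjective homomorphism is a truncation. In SHA-2, the group is $Z=(\mathbb{Z}/2^w\mathbb{Z})^8$, the map $\tau$ retains the leading $r$ bits, and $\cM$ is the set of padded messages. At most one of the eight coordinates is cut by $\tau$. The elements of~\eqref{carry} agree with $\tau(y)$ outside that coordinate, and differ from it there by $0$ or $\pm1$, so $\tau$ is a truncation.
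\end{example}

An \emph{address} is a triple $(+,m,h)$, with answer $E_m(h)$, or a triple $(-,m,y)$, with answer $E_m^{-1}(y)$. These are called forward and inverse addresses. A \emph{distinguisher} is a quantum algorithm which outputs a bit after making two kinds of query, both in superposition. A cipher query adds the answer at an address to a response register, and a hash query adds the hash of a message to a response register. If the distinguisher makes $q$ cipher queries, and its $i$th hash query is restricted to messages of at most $\ell_i$ blocks, then its \emph{cost} is $\sigma=q+\sum_i\ell_i$.

In the \emph{real experiment} both kinds of query are answered from $E$. In the \emph{ideal experiment} the hash is replaced by a uniformly random function $H:\cM\to A$, and cipher queries are answered by a \emph{simulator}. This is a stateful quantum algorithm which may query $H$ but does not see the hash queries of the distinguisher. The \emph{advantage} is the absolute difference of the two acceptance probabilities. We assume that the distinguisher is unitary until its final measurement. The notation $X\lesssim Y$ means that $X\le cY$ for an absolute constant $c$.

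An \emph{edge} is a triple $e=(m,h,z)$, with \emph{source} $h$ and \emph{target} $z$, representing the equation $h+E_m(h)=z$. It \emph{covers} the address $(+,m,h)$, with answer $z-h$, and the address $(-,m,z-h)$, with answer $h$. A \emph{database} is a set of edges which covers no address twice, and we take the databases as an orthonormal basis of a Hilbert space. If $D$ does not cover $v$, let $Y_v(D)$ be the set of edges $e$ covering $v$ for which $D+e=D\cup\{e\}$ is a database. For non-empty $Y\subseteq Y_v(D)$, put
\begin{align*}
\ket{D,Y}=|Y|^{-1/2}\sum_{e\in Y}\ket{D+e}&&\text{and}&&C(D,Y)=1-\ket{w}\bra{w},&&\text{where $\ket{w}=\ket{D}-\ket{D,Y}$.}
\end{align*}
Thus $C(D,Y)$ is the reflection which exchanges $\ket{D}$ and $\ket{D,Y}$. If $Y'\subseteq Y$ and $|Y'|\ge(1-\epsilon)|Y|$, then
\begin{align}\label{refl}
\big\|\ket{D,Y}-\ket{D,Y'}\big\|\le\sqrt{2\epsilon}&&\text{and}&&\|C(D,Y)-C(D,Y')\|\le4\sqrt{\epsilon}.
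\end{align}
For fixed $v$, the database space is the orthogonal sum of the \emph{cells} spanned by a \emph{base} $D$ not covering $v$ and its extensions $D+e$, for $e\in Y_v(D)$. Let $C_v$ act on each cell as $C(D,Y_v(D))$. The compressed query is
\begin{align*}
O_v=C_vR_vC_v,
\end{align*}
where $R_v$ adds the answer of the edge covering $v$ to the response register, and does nothing if there is no such edge. We omit the subscript $v$ when the address is held in a control register.

We purify the real experiment by keeping $E$ in uniform superposition. A state has \emph{degree at most $t$} if, as a vector-valued function of $E$, it is a linear combination of indicator functions of databases with at most $t$ edges. A cipher query raises the degree by at most one. Let $P$ denote the purified cipher query. Let $P^{\rm sw}$ and $O^{\rm sw}$ be the variants of $P$ and $O$ which exchange the answer with a blank symbol instead of adding it.

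\begin{theorem}[\S4.1 of~\cite{CM}]\label{cm}
There is an isometry $V$ from the cipher register to the database space which sends the uniform superposition to the empty database and has the following property. If $\psi$ is a unit vector of degree at most $t$, and $3t+2\le N$, then $V\psi$ is supported on databases with at most $t$ edges, and
\begin{align*}
\|O^{\rm sw}V\psi-VP^{\rm sw}\psi\|\le\frac{60}{\sqrt{N-t}}+\frac{t+1}{N-2t-1}.
\end{align*}
\end{theorem}
The statement in~\cite{CM} is for one permutation. As observed there, it passes to a cipher on taking the tensor product of the isometries over $m\in K$, since a query acts on one factor only.

\begin{lemma}\label{cm-2}
If $N$ is sufficiently large and $\psi$ is a unit vector of degree at most $\sqrt N$, then the following statements hold:
\begin{enumerate}[label=(\arabic{*}), ref=\arabic{*},leftmargin=0pt,itemindent=1.5em]
\item $\|OV\psi-VP\psi\|\lesssim N^{-1/2}$.\label{cm-2-1}
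\item The component of $V\psi$ in the span of the vectors $\ket{D,Y_v(D)}$ has norm $\lesssim N^{-1/2}$.\label{cm-2-2}
\item If $\psi$ is supported on ciphers which satisfy the edge $e$, then the component of $V\psi$ on databases not containing $e$ has norm $\lesssim N^{-1/2}$.\label{cm-2-3}
\end{enumerate}
In~\eqref{cm-2-2} and~\eqref{cm-2-3}, the address $v$ and the edge $e$ may be held in a control register.
\end{lemma}
\begin{proof}
\eqref{cm-2-1} Each of $P$ and $O$ is obtained by making the corresponding swap query into a blank register, adding the result to the response register unless it is blank, and repeating the swap query. Apply Theorem~\ref{cm} twice.\newline
\eqref{cm-2-2} Make a swap query into a blank register. The register is never blank after $P^{\rm sw}$, while it is blank after $O^{\rm sw}$ precisely on the stated component.\newline
\eqref{cm-2-3} Make a swap query at the forward address $v$ of $e$. By Theorem~\ref{cm}, the vector $V\psi$ is within $O(N^{-1/2})$ of the span of the vectors $C_v\ket{D+e}$ with $|D|\le\sqrt N$. These lie in distinct cells, and $\|C_v\ket{D+e}-\ket{D+e}\|=(2/|Y_v(D)|)^{1/2}$.
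\end{proof}

\section{Trees and Loose Edges}\label{s-3}
In this section we describe the real experiment by a state in which every chaining value that has been reached from $h_0$ belongs to a unique prefix. We treat the two constructions together by putting
\begin{align*}
\rho=\begin{cases}\text{a constant map on $Z$},&\text{if $\cM$ is prefix-free,}\\ \tau,&\text{otherwise,}\end{cases}
&&a=|\rho(Z)|,&&b=N/a.
\end{align*}
Fix a distinguisher of cost $\sigma$. Until the end of~\S\ref{s-4} we assume that
\begin{align}\label{range}
\sigma^3\sqrt a\le c_0N
\end{align}
for a small absolute constant $c_0$, as the bounds to be proved are otherwise trivial. With $c_1$ a large absolute constant, let
\begin{align*}
\delta=\sqrt{\sigma/N}&&\text{and}&&\mu=\min\big\{2\sigma,\lceil c_1(\log N+\sigma/\sqrt a)\rceil\big\}.
\end{align*}

Let $\cN$ be the set of all prefixes of messages, whose elements we call \emph{names}. The name $o$ is the \emph{root}. Any other name is \emph{inner} if it is a proper prefix of a message, and \emph{terminal} if it is not. A \emph{shape} is a non-empty prefix-closed set $S\subseteq\cN$. Its \emph{leaves} are the names $p\ne o$ in $S$ which have no child $pm$ in $S$. A \emph{tree} is a map $T$ from a shape to $Z$ with $T(o)=h_0$. We say that, in $T$,
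\begin{equation}\label{match}
\begin{aligned}
&\text{$p$ \emph{matches} $(+,m,h)$}&&\text{if $pm\in\cN$ and $T(p)=h$,}\\
&\text{$p$ \emph{matches} $(-,m,y)$}&&\text{if $pm\in\cN$ and $T(pm)-T(p)=y$,}
\end{aligned}
\end{equation}
where the values of $T$ which appear are required to be defined. The \emph{crowding} of $T$ is the largest of the numbers
\begin{align}\label{crowd}
\#\{pm\,|\,\rho(T(pm))=d\}&&\text{and}&&\#\{pm\,|\,\rho(T(pm)-T(p))=d\},&&\text{for $d\in\rho(Z)$,}
\end{align}
where $pm$ ranges over the names other than $o$ in the domain of $T$.

A database $D$ is \emph{good} if its targets are distinct and different from $h_0$. In this case define a tree $T_D$ recursively, by setting $T_D(pm)=z$ whenever $pm\in\cN$ and $(m,T_D(p),z)\in D$. We call this the edge of $pm$. The remaining edges of $D$ are \emph{loose}, and form a database $L_D$. Since $D$ is determined by $(T_D,L_D)$, we identify it with this pair.

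\begin{example}
Let $\cM=K^2$, let $h_0,\ldots,h_4$ be distinct, and suppose that
\begin{align*}
D=\{(m_1,h_0,h_1),\,(m_2,h_1,h_2),\,(m_3,h_2,h_3),\,(m_4,h_4,h_4)\}
\end{align*}
is a database. Then $T_D$ sends $o,m_1,m_1m_2$ to $h_0,h_1,h_2$. The third edge is loose because $m_1m_2m_3$ is not a name. The fourth, which is the fixed point found at the address $(-,m_4,0)$, is loose because its source is not a value of $T_D$.
\end{example}

Call an element of $Z$ \emph{new} for $D$ if it is not $h_0$ and is neither a source nor a target in $D$. An edge in $Y_v(D)$ is \emph{safe} if its target is new and, in the case of an inverse address, its source is also new. Let $Y'_v(D)$ be the set of safe edges, so that $|Y'_v(D)|\ge N-4|D|-2$.

\begin{lemma}\label{trees}
The following statements hold:
\begin{enumerate}[label=(\arabic{*}), ref=\arabic{*},leftmargin=0pt,itemindent=1.5em]
\item If $D$ is good, then $T_D$ is injective and each address is matched by at most one name.\label{trees-1}
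\item If $e=(m,h,z)\in Y'_v(D)$, then $D+e$ is good if and only if $D$ is. Suppose that both are good. If $v$ is a forward address matched by $p$ in $T_D$, then adding $e$ adds the leaf $pm\mapsto z$ to $T_D$ and does not change $L_D$. Otherwise it adds $e$ to $L_D$ and does not change $T_D$. In either case the match of $v$, or its absence, is unchanged.\label{trees-2}
\item If $D+e$ is good and $e$ is the edge of the name $pm$, then $e$ is not safe for its inverse address. If $pm$ is not a leaf, then $e$ is not safe for its forward address either.\label{trees-3}
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{trees-1} Only the root has value $h_0$. If $pm$ and $p'm'$ have the same value, then they have the same edge, so $m=m'$ and, by induction on length, $p=p'$. Two names matching a forward address have the same value. If $p$ and $p'$ match $(-,m,y)$, then the edges of $pm$ and $p'm$ cover the same address, and so coincide.\newline
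\eqref{trees-2} A new target creates no repeated target and is the source of no edge of $D$. Hence $e$ is the only edge which can enter the tree. It does so exactly when $h=T_D(p)$ for some $p$ with $pm\in\cN$, which is impossible if $h$ is new.\newline
\eqref{trees-3} The source of $e$ is $h_0$ or a target in $D$. If $pm$ is not a leaf, then the target of $e$ is a source in $D$.
\end{proof}

Define $\widetilde O_v$ in the same way as $O_v$, but using $C(D,Y'_v(D))$ on the cells with $|D|\le2\sigma$, and the identity in place of the reflection on all other cells. Let $\widetilde B_v$ be the projection onto the span of the vectors $\ket{D,Y'_v(D)}$ with $|D|\le 2\sigma$, and let $\Pi$ be the projection onto the good databases. Given an address, let $Q_p$ be the projection onto the good databases in which $p$ matches it, and $Q_\varnothing$ the projection onto those in which no name does. By Lemma~\ref{trees}, the operators $\widetilde O$ and $\widetilde B$ commute with $\Pi$, $Q_p$ and $Q_\varnothing$. By~\eqref{refl}, on databases with at most $2\sigma$ edges,
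\begin{align}\label{clean}
\|O-\widetilde O\|\lesssim\delta.
\end{align}

In the real experiment, replace each hash query by the circuit which computes the chaining values of the message in work registers, adds the digest to the response register, and erases the chaining values in reverse order. Steps beyond the length of the message are idle. The experiment now consists of at most $2\sigma$ cipher queries. If a query within such a circuit computes or erases $h_{pm}$, we call $p$ its \emph{intended name}; this is a function of the message register.

\begin{proposition}\label{real}
Let $\psi$ be the state of the real experiment at any moment, and put $\phi=\Pi V\psi$. Then the following statements hold:
\begin{enumerate}[label=(\arabic{*}), ref=\arabic{*},leftmargin=0pt,itemindent=1.5em]
\item If the next operation is a query, $\phi'=\Pi VP\psi$, then $\|\phi'-\widetilde O\phi\|\lesssim\delta$ and $\|\widetilde B\phi\|\lesssim\delta$.\label{real-1}
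\item $\|\phi-V\psi\|\lesssim\sigma\delta$.\label{real-2}
\item The component of $\phi$ with crowding greater than $\mu$ has norm $\lesssim\sigma\delta$.\label{real-3}
\item If the next operation is a query with intended name $p$, then $\|\phi-Q_p\phi\|\lesssim\delta$.\label{real-4}
\end{enumerate}
\end{proposition}
\begin{proof}
\eqref{real-1} We have $\phi'-\widetilde O\phi=\Pi(VP\psi-\widetilde OV\psi)$ and $\widetilde B\phi=\Pi\widetilde BV\psi$. Now use Lemma~\ref{cm-2} with~\eqref{refl} and~\eqref{clean}.\newline
\eqref{real-2} Let $\widetilde\phi$ be the state at the same moment when all queries are answered by $\widetilde O$, starting from the empty database. Summing the errors in Lemma~\ref{cm-2}\eqref{cm-2-1} and~\eqref{clean} gives $\|V\psi-\widetilde\phi\|\lesssim\sigma\delta$. Since $\Pi\widetilde\phi=\widetilde\phi$, we also have $\|\phi-\widetilde\phi\|\lesssim\sigma\delta$.\newline
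\eqref{real-3} It suffices to prove the statement for $\widetilde\phi$, and we may suppose that $\mu<2\sigma$. We use the recurrence for repeated preimages given in~\cite{LZ}. Let $X$ be one of the $2a$ numbers in~\eqref{crowd}. A query $\widetilde O$ changes the tree only at one leaf, and at most a fraction $2/a$ of the safe values of that leaf contribute to $X$. The projection onto these values commutes with $R_v$, and its commutator with the reflection has norm $\lesssim a^{-1/2}$. Hence, if $u_{t,j}$ is the norm of the component with $X\ge j$ after $t$ queries, then
\begin{align*}
u_{t+1,j}\le u_{t,j}+ca^{-1/2}u_{t,j-1},&&\text{and so}&&u_{t,j}\le\binom{2\sigma}{j}(ca^{-1/2})^j,
\end{align*}
for an absolute constant $c$. If $c_1$ is large, then $u_{t,\mu}\le2^{-\mu}$. The component in question therefore has norm at most $\sqrt{2a}\,2^{-\mu}\le N^{-1/2}$.\newline
\eqref{real-4} The work registers hold the edges of the chain from $h_0$ to $h_p$, and $\psi$ is supported on ciphers which satisfy them. There are at most $\sigma$ such edges. By Lemma~\ref{cm-2}\eqref{cm-2-3}, the component of $V\psi$ on which one of them is missing has squared norm $\lesssim\sigma/N$. In a good database which contains them all, $p$ matches the address.
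\end{proof}

\section{A Simulator for the Ideal Cipher}\label{s-4}
In this section we define the simulator and prove~\eqref{bounds}. Like those of~\cite{CDMP,Zh19}, it tries to recognise each query as a step in the computation of a hash. It keeps each chaining value under its name, so that a value can remain in use after the values of its prefixes have been erased.

Fix a bijection $Z\cong\rho(Z)\times B$ whose first coordinate is $\rho$. Let $\alpha(p)$ be independent and uniformly distributed, in $\rho(Z)$ for $p$ inner and in $Z$ for $p$ terminal. We may suppose that
\begin{align*}
H(M)=\begin{cases}\alpha(M),&\text{if the message $M$ is inner,}\\ \tau(\alpha(M)),&\text{if $M$ is terminal,}\end{cases}
\end{align*}
because inner messages occur only when $\rho=\tau$. The simulator evaluates $\alpha$ from $H$ and a private random function, which it implements exactly by the compressed oracle of~\cite{Zh19}.

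The simulator holds a database $L$, initially empty. For each inner name it also holds a register with basis $B\cup\{\bot\}$, initially $\ket{\bot}$. The name is \emph{listed} if this register contains some $\beta\in B$, and its \emph{stored value} is then $(\alpha(p),\beta)\in Z$. An unlisted inner name has no stored value. The stored value of a terminal name is $\alpha(p)$, and that of the root is $h_0$.

To \emph{read} $G(p)$ for an inner name $p$, the simulator applies the reflection which exchanges $\ket{\bot}$ with the uniform superposition on $B$, uses $G(p)=(\alpha(p),\beta)$, and applies the reflection again. If the register contains $\bot$ between the two reflections, then a fixed element of $B$ is used for $\beta$. For the other names, $G(p)$ is the stored value. A query at the address $v$ is answered coherently as follows:
\begin{enumerate}[label=(\roman{*}), ref=\roman{*}]
\item In a fresh register, toggle a flag for each name which matches $v$ in the sense of~\eqref{match}, with the stored values in place of $T$.\label{sim-1}
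\item If $p$ is the only name flagged, add $G(pm)-h$ to the response register when $v=(+,m,h)$, and add $G(p)$ when $v=(-,m,y)$. If no name is flagged, answer by applying $O_v$ to $L$. If several names are flagged, do nothing.\label{sim-2}
\item Repeat the toggling in~\eqref{sim-1}, on the same flag register.
\end{enumerate}

\begin{theorem}\label{main}
The simulator answers $q$ cipher queries with $O(q^2)$ queries to $H$. For a distinguisher of cost $\sigma$, the following statements hold:
\begin{enumerate}[label=(\arabic{*}), ref=\arabic{*},leftmargin=0pt,itemindent=1.5em]
\item If $\cM$ is prefix-free, then the advantage is $\lesssim(\sigma^3/N)^{1/2}$.\label{main-1}
\item For any $\cM$, the advantage is $\lesssim\big(\sigma^2|A|\log N/N+\sigma^3|A|^{1/2}/N\big)^{1/2}$.\label{main-2}
\end{enumerate}
\end{theorem}

Before giving the proof, we choose coordinates for the ideal experiment. Purify $\alpha$, and apply the above reflection to the register of every inner name. Each name $p\ne o$ then has a space $\cR_p$ with the orthonormal \emph{plain basis}
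\begin{align*}
\{\ket{z}\,|\,z\in Z\}\cup\{\ket{\bot_d}\,|\,d\in\rho(Z)\}.
\end{align*}
For terminal $p$ the vectors $\ket{\bot_d}$ are adjoined formally, and the experiment never reaches them. We say that $\ket z$ lies in the \emph{fibre} $\rho(z)$, and that $\ket{\bot_d}$ lies in the fibre $d$. Reading $G(p)$ is now an operation controlled on the plain basis: it uses $z$ on $\ket z$, and a fixed element of $\rho^{-1}(d)$ on $\ket{\bot_d}$. Put
\begin{align*}
\ket{+_d}=b^{-1/2}\sum_{\rho(z)=d}\ket{z},&&\ket{+}=a^{-1/2}\sum_d\ket{+_d},&&\ket{\bot}=a^{-1/2}\sum_d\ket{\bot_d}.
\end{align*}
Each $\cR_p$ starts in the state $\ket+$. Let $C$ be the reflection which exchanges $\ket+$ and $\ket\bot$, and let $C'$ be the product of the reflections which exchange $\ket{+_d}$ and $\ket{\bot_d}$. The state in which $p$ has stored value $z$ is $\ket{z^*}=C'\ket z$ for inner $p$, and $\ket{z^*}=\ket z$ for terminal $p$. It lies in the fibre $\rho(z)$, and
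\begin{align}\label{local}
\big\|\ket{z^*}-\ket z\big\|\le\sqrt{2/b},&&\big\|C\ket z-\ket z\big\|=\sqrt{2/N},&&\langle+|z^*\rangle=0\quad\text{for inner $p$.}
\end{align}
We give the root the one-dimensional space spanned by $\ket{h_0}=\ket{h_0^*}$.

For a tree $T$ of shape $S$ and a database $L$, define
\begin{align}\label{w}
W\ket{T,L}=\bigotimes_{\substack{p\in S\\ \text{not a leaf}}}\ket{T(p)}\;\otimes\bigotimes_{\text{leaves $p$}}C\ket{T(p)}\;\otimes\bigotimes_{p\notin S}\ket{+}\;\otimes\;\ket L.
\end{align}
If two shapes differ, then one of them has a leaf which is not in the other. As $C\ket z$ is orthogonal to $\ket+=C\ket\bot$, the map $W$ is an isometry.

Let $X$ denote the involution in step~\eqref{sim-1}. Let $U_p$ and $U_\varnothing$ denote the operations in step~\eqref{sim-2} for the single flag $p$ and for no flag. We write $\ket p$ and $\ket\varnothing$ for these states of the flag register, and let $f$ range over $\cN\cup\{\varnothing\}$.

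\begin{proof}[Proof of Theorem~\ref{main}]
Each call lists at most one further name, and a name which matches an address is the root or is listed. Each call therefore evaluates $\alpha$ at $O(q)$ names, which gives the number of queries.

Put $\epsilon=\sqrt{\mu/b}$, so that $\delta\lesssim\epsilon$. In the ideal experiment, replace each hash query by the circuit of~\S\ref{s-3}, with each query of intended name $p$ replaced by $U_p$. This circuit computes and erases the values $G(p)$ along the message $M$. All its steps are controlled on the plain bases, so its effect is exactly to add $\tau(G(M))=H(M)$. Thus the ideal experiment is unchanged.

The ideal experiment starts in the state $W\phi$, in the notation of Proposition~\ref{real}, and the operations of the distinguisher commute with $W\Pi V$. We claim that each query carries $W\phi$ to within $O(\epsilon)$ of $W\phi'$. For a query with an intended name, this follows from Proposition~\ref{answer} below and parts~\eqref{real-1} and~\eqref{real-4} of Proposition~\ref{real}.

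For a query to the simulator, apply Proposition~\ref{lookup} below with $\nu=\mu$ to the component of $\phi$ of crowding at most $\mu$, and with $\nu=2\sigma$ to the remaining component. By Proposition~\ref{real}\eqref{real-3} and~\eqref{range}, the latter contributes an error
\begin{align*}
\lesssim\sqrt{\sigma/b}\cdot\sigma\delta=\sqrt{\sigma^4/(Nb)}\le\sqrt{\sigma/(b\sqrt a)}\lesssim\epsilon.
\end{align*}
The same argument applies to $\phi'$. Hence
\begin{align}\label{flag}
\Big\|X(W\xi\otimes\ket\varnothing)-\sum_fWQ_f\xi\otimes\ket f\Big\|\lesssim\epsilon,&&\text{for $\xi=\phi,\phi'$.}
\end{align}
By Propositions~\ref{answer} and~\ref{real}\eqref{real-1}, and the orthogonality of the flags, step~\eqref{sim-2} carries $\sum_fWQ_f\phi\otimes\ket f$ to within $O(\delta)$ of $\sum_fWQ_f\phi'\otimes\ket f$. Since $X^2=1$, the claim follows from~\eqref{flag}.

Summing over at most $2\sigma$ queries, and using Proposition~\ref{real}\eqref{real-2}, we see that the final state of the ideal experiment is within $O(\sigma\epsilon)$ of $W\phi$, and that $\phi$ is within $O(\sigma\epsilon)$ of $V\psi$. The isometries $V$ and $W$ do not act on the registers of the distinguisher, so the advantage is $\lesssim\sigma\sqrt{\mu/b}$. Taking $b=N$ and $\mu\le2\sigma$ gives~\eqref{main-1}, which implies~\eqref{main-2} for prefix-free $\cM$. For other $\cM$, part~\eqref{main-2} follows from $a=|A|$ and $\mu\lesssim\log N+\sigma/\sqrt a$.
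\end{proof}

It remains to prove the two propositions used above. All operators in them are controlled on the address, so we may fix an address $v$. Vectors may have coefficients in the other registers of the distinguisher.

\begin{proposition}\label{answer}
If $\xi=Q_f\xi$ is supported on databases with at most $2\sigma$ edges, then
\begin{align*}
\|U_fW\xi-W\widetilde O_v\xi\|\lesssim\delta\|\xi\|+\|\widetilde B_v\xi\|.
\end{align*}
\end{proposition}
\begin{proof}
Suppose first that $f=\varnothing$. Each database in the support of $\xi$ is either a base $D=(T,L)$ not covering $v$, or is $(T,L+e)$ for such a base and a loose edge $e$ covering $v$. For fixed $(T,L)$, these lie in the cell of $L$. On that cell, $U_\varnothing$ uses the reflection $C(L,Y_v(L))$, whereas $\widetilde O_v$ uses $C(L,Y'_v(D))$, by Lemma~\ref{trees}\eqref{trees-2}. The statement follows from~\eqref{refl}.

Next, suppose that $f=p$ and that $v$ is an inverse address. By Lemma~\ref{trees}\eqref{trees-3}, the reflections in $\widetilde O_v$ fix every database in the support, so $\widetilde O_v$ simply adds $T(p)$. Since $p$ is not a leaf, its factor in~\eqref{w} is $\ket{T(p)}$, and $U_pW\xi=W\widetilde O_v\xi$.

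Finally, let $f=p$ and $v=(+,m,h)$. On the pairs $(T,L)$ with $T(p)=h$, define $W_p$ by~\eqref{w}, but with the factor $\ket h$ at $p$ whether or not $p$ is a leaf. This is an isometry for the same reason as $W$ is, and $\|W-W_p\|\le\sqrt{2/N}$ by~\eqref{local}. We may therefore replace $W$ by $W_p$.

On the databases in which $pm$ belongs to the tree and is not a leaf, both $\widetilde O_v$ and $U_p$ add $T(pm)-h$, by Lemma~\ref{trees}\eqref{trees-3}. Every other database in the support is either a base $D=(T,L)$ not covering $v$, or is $(T_z,L)$, where $T_z$ is obtained from the tree of such a base by adding the leaf $pm\mapsto z$. For fixed $D$, there is a vector $u$ in the factors other than $\cR_{pm}$ such that
\begin{align*}
W_p\ket{T,L}=u\otimes C\ket\bot&&\text{and}&&W_p\ket{T_z,L}=u\otimes C\ket z,&&\text{for all $z\in Z$.}
\end{align*}
Let $O'$ be the query on the span of these pairs which uses the reflection exchanging $\ket{T,L}$ with $\omega_D=N^{-1/2}\sum_z\ket{T_z,L}$. The last display shows that $U_pW_p$ and $W_pO'$ agree on the orthogonal complement of $\omega_D$. By the computation in~\eqref{refl}, the operator $O'$ is within $O(\delta)$ of $\widetilde O_v$, and $\omega_D$ is within $O(\delta)$ of $\ket{D,Y'_v(D)}$. The spans belonging to different bases $D$ are orthogonal, and so are their images, which completes the proof.
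\end{proof}

The next statement concerns the disturbance caused by searching a compressed oracle for a value. For estimates of this kind for a single random function, see~\cite{Zh19,DFMS}. Here it is essential that only the names in the appropriate fibres contribute an error of order $b^{-1/2}$.

\begin{proposition}\label{lookup}
Let $\nu\ge1$. If $\xi$ is supported on good databases with at most $2\sigma$ edges and crowding at most $\nu$, then
\begin{align*}
\Big\|X(W\xi\otimes\ket\varnothing)-\sum_fWQ_f\xi\otimes\ket f\Big\|\lesssim\sqrt{\nu/b+\sigma/N}\;\|\xi\|.
\end{align*}
\end{proposition}
\begin{proof}
The register $L$ plays no part, and we suppress it. Let $m$ be the block in $v$, and let $p$ range over the names with $pm\in\cN$. The \emph{sites} of $p$ are $p$ alone if $v=(+,m,h)$, and $p$ and $pm$ if $v=(-,m,y)$. The flag of $p$ is controlled by the projection $\Lambda_p$, acting at these sites, onto
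\begin{align}\label{lambda}
\ket{h^*},&&\text{respectively}&&\operatorname{span}\{\ket{x^*}\otimes\ket{(x+y)^*}\,|\,x\in Z\}.
\end{align}
For the root, only the value $h_0$ is admitted at the site $p$. The projections $\Lambda_p$ commute, because each is a function of the stored values.

We first extend the vectors $W\ket T$ to an orthonormal basis of $\bigotimes_p\cR_p$. For each shape $S$, take the product vectors as in~\eqref{w}, but allow also the following \emph{exceptional} entries: any $\ket{\bot_d}$ at a name of $S\setminus\{o\}$ which is not a leaf, and any member of a fixed orthonormal basis of $\operatorname{span}\{\ket{\bot_d}\}\cap\ket\bot^\perp$ at a leaf. The vectors of shape $S$ then span the product of $\cR_p$ at the non-leaves, $\ket+^\perp$ at the leaves, and $\ket+$ outside $S$. These subspaces decompose $\bigotimes_p\cR_p$ according to the prefix closure of the set of factors orthogonal to $\ket+$. At each name, the entry of a basis vector is thus an element of $Z$, or exceptional, or absent.

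Call a fibre \emph{compatible} with $(+,m,h)$ if it is $\rho(h)$, and call a pair of fibres compatible with $(-,m,y)$ if it is $(\rho(x),\rho(x+y))$ for some $x$. By~\eqref{carry}, each fibre is the first member of at most three compatible pairs. Define three projections, diagonal in the basis just constructed:
\begin{enumerate}[label=(\roman{*}), ref=\roman{*}]
\item $I_p$ selects the vectors with $p\in S$.
\item $\overline Q_p$ selects those whose entries at the sites of $p$ are in $Z$ and satisfy~\eqref{match}.
\item $F_p$ selects those which have an exceptional entry at a site of $p$, or whose entries at the sites of $p$ are in $Z$ and have compatible fibres.
\end{enumerate}
Thus $\overline Q_pW\xi=WQ_p\xi$. Put $\Delta_p=\Lambda_p-\overline Q_p$. We show that $\Delta_p$ changes entries only at the sites of $p$, and that
\begin{align}\label{one}
\|\Delta_pu\|\lesssim b^{-1/2}\|F_pu\|+N^{-1/2}\|I_pu\|,&&\text{for every vector $u$.}
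\end{align}

If $p\notin S$, then $p$ is inner and its factor is $\ket+$, so both $\Lambda_p$ and $\overline Q_p$ vanish, by~\eqref{local}. If $p=o$ and $v$ is a forward address, then $\Delta_p=0$. In the other cases, consider the basis vectors with $p\in S$ and with prescribed entries away from the sites of $p$. They have a common factor away from these sites. At the sites, they span either the whole space or, possibly when $p$ is inner, the orthogonal complement of the vector with $\ket+$ at every site. By~\eqref{local}, this span is invariant under $\Lambda_p$, so it suffices to prove~\eqref{one} for $u$ in one such span.

Let $\Lambda^0$ be the projection~\eqref{lambda} with the stars removed, and let $F^0$ be the projection onto the compatible fibres, which is diagonal in the plain basis. Both $\Lambda_p$ and $\Lambda^0$ vanish on the kernel of $F^0$. Removing the stars one site at a time, and using~\eqref{local}, gives $\|\Lambda_p-\Lambda^0\|\lesssim b^{-1/2}$; here the errors for different $x$ are orthogonal at the other site. On our span, $\overline Q_p$ acts as $\Lambda^0$ if the last site has a child in $S$, and as $C\Lambda^0C$ otherwise, where $C$ acts at the last site. In the same way, $\|C\Lambda^0C-\Lambda^0\|\lesssim N^{-1/2}$. Hence
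\begin{align}\label{two}
\|\Delta_pu\|\lesssim b^{-1/2}\|F^0u\|+N^{-1/2}\|u\|.
\end{align}
If the last site has a child in $S$, then $F^0(1-F_p)u=0$. Otherwise, $(1-F_p)u$ is an orthogonal sum $Cu_1+u_2$, where $F^0u_1=0$ and $u_2$ has the factor $\ket+$ at the last site. Given the fibre at the other site, if there is one, $F^0$ selects at most three of the $a$ fibres at the last site. As $\ket+$ and $\ket\bot$ are spread evenly over the fibres, we obtain
\begin{align*}
\|F^0Cu_1\|=\|F^0(C-1)u_1\|\lesssim a^{-1/2}\|u\|&&\text{and}&&\|F^0u_2\|\lesssim a^{-1/2}\|u\|.
\end{align*}
Thus $\|F^0u\|\lesssim\|F_pu\|+a^{-1/2}\|u\|$. Since $ab=N$, the estimate~\eqref{two} gives~\eqref{one}.

Now let $\Gamma$ be the projection onto the vectors $W\ket{T_D}$, where $D$ is good, has at most $2\sigma$ edges, and has crowding at most $\nu$. On each of these vectors, $\sum_pI_p\le2\sigma+1$ and, by~\eqref{carry} and~\eqref{crowd}, $\sum_pF_p\le3\nu+1$. A name is a site of at most two names, so a change of two entries alters these sums by $O(1)$. Since $\Delta_p$ changes at most two entries, only basis vectors within two entries of the range of $\Gamma$ contribute to $\Gamma\Delta_pu$. Squaring~\eqref{one} and summing over $p$ therefore gives, for some $\eta\lesssim\sqrt{\nu/b+\sigma/N}$ and every $u$,
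\begin{align}\label{sums}
\sum_p\|\Delta_p\Gamma u\|^2\le\eta^2\|u\|^2&&\text{and}&&\sum_p\|\Gamma\Delta_pu\|^2\le\eta^2\|u\|^2.
\end{align}

Finally, suppose that $\|\xi\|=1$, and put $u=W\xi$ and $u_f=WQ_f\xi$. By Lemma~\ref{trees}\eqref{trees-1}, $u=\sum_fu_f$ is an orthogonal decomposition within the range of $\Gamma$. Let $\Lambda_\varnothing$ and $\Lambda_*$ be the projections on which no flag, respectively at least two flags, are raised. The first inequality in~\eqref{sums} gives
\begin{align*}
\|(1-\Lambda_\varnothing)u_\varnothing\|^2\le\sum_p\|\Lambda_pu_\varnothing\|^2=\sum_p\|\Delta_pu_\varnothing\|^2\le\eta^2.
\end{align*}
For a unit vector $w$ in the range of $\Lambda_\varnothing$, we have $\overline Q_pw=-\Delta_pw$, so the second inequality gives
\begin{align*}
\Big|\Big\langle w,\sum_pu_p\Big\rangle\Big|=\Big|\sum_p\langle\Gamma\Delta_pw,u_p\rangle\Big|\le\eta.
\end{align*}
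Hence $\|\Lambda_\varnothing u-u_\varnothing\|\le2\eta$. Next,
\begin{align*}
\Lambda_*\Lambda_pu=\Lambda_*u_p+\Lambda_*\Delta_pu&&\text{and}&&\|\Lambda_*u_p\|^2\le\sum_{p'\ne p}\|\Delta_{p'}u_p\|^2\le\eta^2\|u_p\|^2,
\end{align*}
so that $\|\Lambda_*u\|^2\le\sum_p\|\Lambda_*\Lambda_pu\|^2\le4\eta^2$. The component of $u$ with the single flag $p$ is $(1-\Lambda_*)\Lambda_pu$, which differs from $u_p$ by $\Delta_pu-\Lambda_*\Lambda_pu$. The squared norms of these differences sum to at most $9\eta^2$. This accounts for every state of the flag register, and the proposition follows.
\end{proof}

\section{Matching Attacks}\label{s-5}
In this section we show that the exponents in Theorem~\ref{main} cannot be improved by a different choice of simulator. Let $N$ be sufficiently large, and now put
\begin{align*}
a=|A|\ge2,&&b=N/a,&&j=\lceil7\log N/\log a\rceil,&&k=\max\{1,\lfloor(b/a)^{1/3}\rfloor\}.
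\end{align*}
Let $K_1$ and $K_2$ be disjoint subsets of $K$, with distinct elements $m_0,\ldots,m_j\in K_2$. We write $Q$ for the total number of queries which a simulator makes to $H$.

\begin{theorem}\label{attack}
The following statements hold, for an absolute constant $c$:
\begin{enumerate}[label=(\arabic{*}), ref=\arabic{*},leftmargin=0pt,itemindent=1.5em]
\item If $K_1K_2\subseteq\cM$ and $|K_1|\ge N$, then a distinguisher of cost $O(N^{1/3})$ has advantage at least $1/4$ against every simulator with $Q\le N^2$.\label{attack-1}
\item If $K_1\cup K_1K_2\subseteq\cM$, then a distinguisher of cost $O\big(j\min\{b^{1/2},\,b^{1/3}a^{1/6}\}\big)$ has advantage at least $1/4$ against every simulator with $c(Q+k)^2ka\le|K_1|$.\label{attack-2}
\end{enumerate}
\end{theorem}
\begin{proof}
\eqref{attack-1} The distinguisher runs a collision algorithm~\cite{BHT,Zh15} on the function $x\mapsto E_x(h_0)$, for $x\in K_1$. It accepts if this returns $x\ne x'$ such that $xm_l$ and $x'm_l$ have the same hash for $l=1,\ldots,j$. In the real experiment the function is uniformly random, so $O(N^{1/3})$ queries give acceptance probability at least $9/10$. In the ideal experiment, acceptance exhibits a collision of the random function $x\mapsto(H(xm_1),\ldots,H(xm_j))$, whose range has size $a^j\ge N^7$. By~\cite{Zh15}, this has probability $O((Q+j)^3/a^j)=O(1/N)$.\newline
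\eqref{attack-2} The distinguisher performs the following steps, using quantum search~\cite{BBHT}, and rejects if it exceeds a sufficiently large multiple of the stated cost:
\begin{enumerate}[label=(\roman{*}), ref=\roman{*}]
\item Choose $x_1\in K_1$ uniformly, and let $d$ be its hash. By $k-1$ searches, find independent uniform elements $x_2,\ldots,x_k$ of the set $K_d$ of elements of $K_1$ with hash $d$.\label{st-1}
\item Query the hashes $t_{il}$ of $x_im_l$, for $i=1,\ldots,k$ and $l=1,\ldots,j$.
\item Search $\tau^{-1}(d)$ for an element $h$ such that, for some $i$, we have $\tau(h+E_{m_l}(h))=t_{il}$ for $l=1,\ldots,j$. Record $h$ and $i$.\label{st-3}
\item Compute $\tau(h+E_{m_0}(h))$. Then query the hash of $x_im_0$, and accept if the two agree.\label{st-4}
\end{enumerate}
In either experiment, the hashes of the elements of $K_1$ are independent and uniform. Hence, except with probability $O(k^2a/|K_1|)$, we have $|K_d|\ge|K_1|/(2a)$ and the $x_i$ are distinct.

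In the real experiment, the values $h_{x_i}$ are then independent and uniform in $\tau^{-1}(d)$. They are distinct except with probability $\binom k2/b\le N^{-1/3}$, and each is a solution in step~\eqref{st-3}. A pair $(h,i)$ with $h\ne h_{x_i}$ passes the $j$ tests with probability at most $(b/(N-1))^j\le a^{-j/2}$, and there are at most $N^2$ such pairs, so with probability $1-O(1/N)$ none does. On these events the expected cost is
\begin{align*}
O\big((k-1)\sqrt a+jk+j\sqrt{b/k}\big)=O\big(j\min\{b^{1/2},\,b^{1/3}a^{1/6}\}\big).
\end{align*}
By Markov's inequality, the distinguisher accepts with probability at least $9/10$.

In the ideal experiment, condition on $d$, on the restriction of $H$ to $K_1$, and on step~\eqref{st-1} ending with distinct $x_i$. By symmetry, $(x_1,\ldots,x_k)$ is a uniform tuple of distinct elements of $K_d$. Let $H'$ be obtained from $H$ by resampling the values $t_{il}=H(x_im_l)$, for $l=0,\ldots,j$ and all $i$, and give the simulator $H'$ in place of $H$. Then $H'$, the array $(t_{il})$ and the tuple $(x_i)$ are independent. In particular, the value computed in step~\eqref{st-4} agrees with $t_{i0}$ with probability at most $1/a\le1/2$. Moreover, the run of the simulator is independent of $(x_i)$, and any given message is resampled with probability at most $k/|K_d|$. By the hybrid argument of~\cite{BBBV}, restoring $H$ changes the acceptance probability by $O(Q\sqrt{k/|K_d|})$. For $c$ large, the distinguisher therefore accepts with probability at most $3/5$, as required.
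\end{proof}

\begin{example}
For SHA-2 with blocks of $512$, respectively $1024$, bits, let $K_1$ be the set of padded messages of $440$, respectively $888$, bits. Let $K_2$ be the set of last blocks of the padded messages which are one block longer. Then $K_1\cup K_1K_2\subseteq\cM$. With $N=2^n$ and $a=2^r$, Theorems~\ref{main} and~\ref{attack} place the cost of distinguishing at $2^s$, up to a factor $O(\sqrt n)$, where $s=\min\{(n-r)/2,\,n/3-r/6\}$:
\begin{align*}
\begin{array}{c|cccc}
&\text{SHA-224}&\text{SHA-384}&\text{SHA-512/224}&\text{SHA-512/256}\\ \hline
(n,r)&(256,224)&(512,384)&(512,224)&(512,256)\\
s&16&64&400/3&128
\end{array}
\end{align*}
SHA-256 and SHA-512 have $s=0$, which is the familiar length extension attack. If they are restricted to a prefix-free set containing $K_1K_2$, such as the messages of that fixed length, then their exponents are $256/3$ and $512/3$.
\end{example}

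\begin{remark}
The simulator need only store the listed names, the raised flags and the database $L$, together with its private compressed oracle. It therefore runs in polynomial time whenever the group operations, the coordinates on $Z$ and membership of $\cN$ and $\cM$ can be computed efficiently, as they can for SHA-2. Its $O(q^2)$ queries to $H$ must be counted when Theorem~\ref{main} is composed with a proof in the random oracle model. The nested constructions NMAC and HMAC of~\cite{CDMP}, in which a chaining value is passed to a second hash computation, are not covered by Theorem~\ref{main}.
\end{remark}

\end{document}
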